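\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Basin of attraction and optimal convergence rates for a singular diffusion equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which non-negative solutions to
$$
\partial_t u-\Delta_p u+|\nabla u|^q=0\quad\hbox{in }(0,\infty)\times\real^N
$$
converge to the very singular solution, for $2N/(N+1)<p<2$ and $p/2<q<p-N/(N+1)$. Uniform convergence and convergence in relative error are each equivalent to an integral condition on the tail of the initial datum, which may be any Radon measure. We also obtain the optimal rate of convergence for every algebraic tail and, when the tail is thin enough, the second term of the large time expansion.
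\end{abstract}

\noindent{\bf AMS Subject Classification:} 35B40, 35K67, 35K92, 35C06, 35D40.

\medskip

\noindent{\bf Keywords:} singular diffusion, gradient absorption, very singular solution, basin of attraction, relative error, convergence rates.

\section{Introduction and results}\label{sec1}

This paper is concerned with the convergence to self-similarity of non-negative solutions to
\begin{equation}\label{eq}
\partial_t u-\Delta_p u+|\nabla u|^q=0,\qquad (t,x)\in Q_\infty:=(0,\infty)\times\real^N,
\end{equation}
where $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, $N\ge1$, and
\begin{equation}\label{range}
\frac{2N}{N+1}<p<2,\qquad \frac p2<q<p-\frac{N}{N+1}.
\end{equation}
In this range neither diffusion nor absorption becomes negligible for large times, and well localized solutions approach a very singular solution.

Very singular solutions were discovered in \cite{BPT} for the heat equation with absorption of order zero. For the large time behavior of that equation and the stability of its self-similar solutions we refer to \cite{KP,BK}. Convergence to a very singular solution is proved in \cite{CQW} for the singular $p$-Laplacian with absorption of order zero, and in \cite{BKL} for \eqref{eq} with $p=2$. The theory of \eqref{eq} for $p<2$ is due to Iagar and Lauren\c cot \cite{IL1,IL2,IL3}. To describe it, we assume \eqref{range} throughout and put
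$$
\alpha:=\frac{p-q}{2q-p},\quad \beta:=\frac{q-p+1}{2q-p},\quad a:=\frac\alpha\beta,\quad \mu:=\frac p{2-p},\quad \nu:=\frac1{2-p},\quad \eta:=\frac{\nu}{\mu-N},
$$
so that
\begin{equation}\label{ident}
N<a<\mu,\qquad \nu=\beta(\mu-a),\qquad \alpha-N\eta=(\alpha-N\beta)p\eta>0 .
\end{equation}
Equation \eqref{eq} has exactly one very singular solution \cite{IL2,IL3}. It has the form
$$
U(t,x)=t^{-\alpha}f(|x|t^{-\beta}),
$$
where $f$ is positive and decays like $r^{-\mu}$. The following result \cite[Theorem~1.1]{IL3} is, as far as we know, the best available on convergence to $U$.

\begin{theoremA}
Let $u_0\in L^1(\real^N)\cap W^{1,\infty}(\real^N)$ be non-negative and non-zero, with $|x|^au_0(x)\to0$ as $|x|\to\infty$. Then the solution to \eqref{eq} with $u(0)=u_0$ satisfies $t^\alpha\|u(t)-U(t)\|_\infty\to0$ as $t\to\infty$.
\end{theoremA}

This leaves three questions: which solutions converge to $U$, when do they also share its tail, and how fast is the convergence? We answer them with no a priori assumption on growth, integrability or regularity. By a \emph{solution with initial datum $u_0$} we mean a non-negative viscosity solution $u\in C(Q_\infty)$ to \eqref{eq} such that $\int\psi\,u(t)\,dx\to\int\psi\,du_0$ as $t\to0$ for all continuous compactly supported $\psi$. Here $u_0$ is a non-zero, non-negative Radon measure. Such a solution exists for every finite $u_0$ by the construction in \cite[Section~3]{IL3}, and its uniqueness is not needed. We set
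$$
m(R):=u_0(\{|x|\ge R\}),\qquad E(t):=t^\alpha\|u(t)-U(t)\|_\infty+t^{\alpha-N\beta}\|u(t)-U(t)\|_1 ,
$$
both with values in $[0,\infty]$. Our first result identifies the basin of attraction of $U$.

\begin{theorem}\label{th1}
For a solution $u$ with initial datum $u_0$, the following are equivalent:
\begin{itemize}
\item[(i)] $m(R)=o(R^{N-a})$ as $R\to\infty$;
\item[(ii)] $E(t)\to0$ as $t\to\infty$;
\item[(iii)] $t^\alpha u(t,t^\beta y)\to f(|y|)$ as $t\to\infty$, locally uniformly in $y\in\real^N$.
\end{itemize}
\end{theorem}

Condition (i) is weaker than the hypothesis of Theorem~A even for Lipschitz data. For instance, it holds for a sum of bumps of height and radius $2^{-na/(N+1)}$ placed at distance $2^n$ from the origin, and then $|x|^au_0$ is unbounded.

The finer behavior is governed by the linearization of \eqref{eq} at $U$. In Lemma~\ref{le.eigen} we construct its principal eigenvalue $\lambda_0\in(0,1)$, which depends only on $N$, $p$, $q$, and a positive radial eigenfunction $\phi$ with $\phi/f\to0$ at infinity. We have no closed formula for $\lambda_0$.

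\begin{theorem}\label{th2}
For a solution $u$ with initial datum $u_0$, the following are equivalent:
\begin{itemize}
\item[(i)] $m(R)=O(R^{N-\mu})$ as $R\to\infty$;
\item[(ii)] $u(t)/U(t)$ is bounded in $\real^N$ for some $t>0$;
\item[(iii)] $\|u(t)/U(t)-1\|_\infty\to0$ as $t\to\infty$;
\item[(iv)] there is $\ell\in\real$ such that, uniformly in $x\in\real^N$ as $t\to\infty$,
$$
\frac{u(t,x)}{U(t,x)}=1+\ell\,t^{-\lambda_0}\,\frac\phi f\big(|x|t^{-\beta}\big)+o(t^{-\lambda_0}).
$$
\end{itemize}
Moreover, $\ell\ne0$ for some solutions with smooth compactly supported data.
\end{theorem}

Tails lying between these two thresholds may slow down the convergence. Let
\begin{equation}\label{Lambda}
\Lambda(k):=1-\frac{1+\alpha}{\mu}\,k+Dk(\mu-k),\qquad D:=\frac{p-1}{p(\mu-N)} .
\end{equation}
For $b\in(a,\mu)$, put $c_b:=\beta(b-a)/(\mu-b)$, let $k_b$ be the positive root of $\Lambda(k)=c_bk$, and set $\lambda(b):=c_bk_b$. As $b$ goes from $a$ to $\mu$, the root $k_b$ decreases from the positive zero of $\Lambda$ to $0$. Since $\Lambda$ is concave and $\Lambda(0)=1$, there is a unique $b_*\in(a,\mu)$ such that $\lambda(b)-\lambda_0$ has the sign of $b-b_*$. We define
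$$
e_b(t):=t^{-\lambda(b)}\ \text{ if }b<b_*,\qquad e_{b_*}(t):=t^{-\lambda_0}\ln t,\qquad e_b(t):=t^{-\lambda_0}\ \text{ if }b>b_* .
$$

\begin{theorem}\label{th3}
Let $u$ be a solution with initial datum $u_0$, and let $b\in(a,\mu)$.
\begin{itemize}
\item[(a)] If $m(R)=O(R^{N-b})$, then $E(t)=O(e_b(t))$ as $t\to\infty$.
\item[(b)] If $b\le b_*$ and $u_0\ge c_0|x|^{-b}$ for large $|x|$ and some $c_0>0$, then
$$
\liminf_{t\to\infty}\frac{t^\alpha\,(u(t,0)-U(t,0))}{e_b(t)}>0 .
$$
\item[(c)] If $b<b_*$ and $E(t)=O(t^{-\lambda})$ for some $\lambda>\lambda(b)$, then $m(R)=O(R^{N-b})$.
\item[(d)] If $b>b_*$ and $m(R)=O(R^{N-b})$, then there is $\ell\in\real$ such that, as $t\to\infty$,
$$
t^{\lambda_0}\big(t^\alpha u(t,t^\beta\cdot)-f\big)\longrightarrow\ell\phi\quad\text{in }L^1(\real^N)\cap L^\infty(\real^N).
$$
\end{itemize}
\end{theorem}

By (b) and the last assertion of Theorem~\ref{th2}, the rate in (a) is optimal for every $b$, including the logarithm. By (a) and (c), the decay exponents of $E$ and $m$ determine each other below the threshold $b_*$.

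For the equation without absorption, Bonforte, Simonov and Stan \cite{BSS} proved that condition (i) of Theorem~\ref{th2} characterizes convergence in relative error to the Barenblatt solution. The equivalence of (i)--(iii) is modeled on their result. Rates depending on the tail of the data were found by comparison arguments in \cite{FVWY}, for the fast diffusion equation near extinction. Our proofs use Theorem~A for rapidly decaying data, and the gradient estimates of \cite{IL1}. In the variable $\ln|x|$ the function $t^{-\nu}|x|^\mu U$ is a traveling front. Accordingly, our barriers borrow from the stability theory of fronts, namely the method of \cite{FM} and the differences of two exponentials familiar from the KPP equation.

\medskip

\noindent\textbf{Organisation of the paper.} Section~\ref{sec2} gathers the known facts we need and some first consequences. In Section~\ref{sec3} we prove Theorem~\ref{th1}, as well as convergence in relative error on expanding sets. The linearized operator and the barriers are studied in Section~\ref{sec4}, and are used in Section~\ref{sec5} to prove Theorem~\ref{th3}~(a)--(c). In Section~\ref{sec6} we identify the second term of the expansion and complete the proofs of Theorems~\ref{th2} and~\ref{th3}.

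\section{Solutions and basic estimates}\label{sec2}

Balls $B_R(x)$ are closed, $B_R:=B_R(0)$, and $C$ denotes positive constants which may change from line to line. Equation \eqref{eq} is invariant under the scaling $u\mapsto\tau^\alpha u(\tau t,\tau^\beta x)$, $\tau>0$. In the self-similar variables
$$
v(s,y):=t^\alpha u(t,x),\qquad s:=\ln t,\quad y:=xt^{-\beta},
$$
it becomes
\begin{equation}\label{eqv}
\partial_sv={\cal N}v:=\Delta_pv-|\nabla v|^q+\beta y\cdot\nabla v+\alpha v ,
\end{equation}
and $E(t)=\|v(s)-f\|_\infty+\|v(s)-f\|_1$. Radial functions are identified with their profiles.

\subsection{Viscosity solutions}\label{sec2vs}

Sub- and supersolutions are understood in the viscosity sense of \cite{OS}, see \cite[Definition~2.1]{IL3}. The comparison principle holds in bounded cylinders, and in $\real^N$ for bounded uniformly continuous functions \cite[Section~3]{OS}. Since a small constant may be subtracted from a subsolution, it also holds in balls and annuli moving continuously in time (argue on thin time slices). For the same reason it holds in $\real^N$ when the supersolution is non-negative and the subsolution vanishes at infinity, locally uniformly in time.

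Several of our comparison functions $z$ are radial, of class $C^1$, twice differentiable in $x\neq0$, and such that $-\partial_rz$ is comparable to $r^{1/(p-1)}$ near $r=0$. As in \cite[Lemma~2.3]{IL2}, the differential inequality then has to be checked only for $x\ne0$. Indeed, an admissible test function with zero gradient at $(t_0,0)$ varies by $o(|x|^{p/(p-1)})$ in space, so it cannot touch $z$ from below. For a subsolution the requirement is $\partial_tz(t_0,0)\le0$, and it follows from $\int_{B_r}\partial_tz\le\int_{B_r}\Delta_pz<0$ for small $r$.

The next statement is taken from \cite[Theorems~1.3 and~6.2, Proposition~1.8]{IL1} and \cite[Section~2]{IL3}.

\begin{proposition}\label{pr.reg}
Let $z_0\in L^1(\real^N)\cap W^{1,\infty}(\real^N)$ be non-negative and non-zero. Then \eqref{eq} has a unique bounded uniformly continuous solution $z$ with $z(0)=z_0$. It is positive in $Q_\infty$, it is a weak solution, and, with $C=C(N,p,q)$,
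\begin{equation}\label{grad}
\|z(t)\|_\infty\le C\|z_0\|_1^{p\eta}t^{-N\eta},\qquad \big\|\nabla z^{-1/\mu}(t)\big\|_\infty\le C\Big(\|z(t/2)\|_\infty^{1/\alpha p}+t^{-1/p}\Big).
\end{equation}
Moreover $\|z(t)\|_1\le\|z_0\|_1$. We call $z$ a \emph{regular solution}.
\end{proposition}

\subsection{Tail estimates}

\begin{lemma}\label{le.tail}
Let $u$ be a solution with initial datum $u_0$, and set $M(s,Y):=e^{(\alpha-N\beta)s}m(Ye^{\beta s}/2)$. There is $C=C(N,p)$ such that, for $s\in\real$ and $Y>0$,
\begin{equation}\label{tail}
\sup_{|y|\ge Y}v(s,y)\le CM(s,Y)^{p\eta}+CY^{-\mu},\qquad \int_{|y|\ge Y}v(s,y)\,dy\le CM(s,Y)+CY^{N-\mu}.
\end{equation}
If $u_0$ is finite, then $u(1+\cdot)$ is a regular solution.
\end{lemma}

\begin{proof}
By \cite{DH}, see also \cite[Appendix~A]{DGV}, a non-negative local weak solution to $\partial_tz=\Delta_pz$ satisfies, for $\tau<t$,
\begin{align*}
z(t,x)&\le C(t-\tau)^{-N\eta}\Big(\int_{B_{2R}(x)}z(\tau)\Big)^{p\eta}+C(t-\tau)^\nu R^{-\mu},\\
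\int_{B_R(x)}z(t)&\le C\int_{B_{2R}(x)}z(\tau)+C(t-\tau)^\nu R^{N-\mu}.
\end{align*}
Take for $z$ the solution which equals $u$ on the parabolic boundary of a large cylinder starting at time $\tau>0$ \cite{KL}. It is a viscosity solution \cite{JLM}, so $u\le z$ and both inequalities hold for $u$. We let $\tau\to0$ and choose $R=|x|/4$. By \eqref{ident}, the first inequality gives the first bound in \eqref{tail}. The second bound follows by covering each dyadic annulus with a fixed number of balls $B_{|x|/4}(x)$ and summing.

If $u_0$ is finite, then $u(t)$ is integrable and vanishes at infinity, locally uniformly in $t>0$. Fix $\tau\in(0,1)$ with $u(\tau)\not\equiv0$ and approximate $u(\tau)$ uniformly from below by non-negative compactly supported Lipschitz functions. By comparison, the corresponding regular solutions converge uniformly to $u(\tau+\cdot)$ from below. Hence $u(1)$ is positive, and it is Lipschitz continuous by \eqref{grad}. One more comparison gives the last assertion.
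\end{proof}

\subsection{The profile}

We write $g:=-f'$ and $\theta:=(2q-p)/(2-p)>0$. By \cite[Section~2]{IL2}, $f$ solves ${\cal N}f=0$, $g>0$ on $(0,\infty)$, and $g^{p-1}/r\to\alpha f(0)/N$ as $r\to0$. Furthermore,
\begin{equation}\label{prof}
(r^\mu f)'>0\ \text{ on }(0,\infty),\qquad \lim_{r\to\infty}r^\mu f(r)=\omega,\qquad (\mu\omega)^{2-p}=p(\mu-N).
\end{equation}
Thus $U$ lies below $S(t,x):=\omega t^\nu|x|^{-\mu}$, which solves $\partial_tS=\Delta_pS$ for $x\ne0$, and $U/S\to1$ as $|y|\to\infty$. For $\kappa>0$, the function $U_\kappa(t,x):=\kappa^\mu U(t,\kappa x)$ satisfies
\begin{equation}\label{Ukappa}
\partial_tU_\kappa-\Delta_pU_\kappa+|\nabla U_\kappa|^q=(1-\kappa^{-\theta})|\nabla U_\kappa|^q .
\end{equation}
It is therefore a subsolution for $\kappa<1$ and a supersolution for $\kappa>1$. Since $rg\le\mu f$, we have $|\partial_tU_\kappa|\le CU_\kappa/t$. A fixed shift in time thus multiplies $U_\kappa$ by $1+O(1/t)$, uniformly in $x$.

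\begin{lemma}\label{le.prof}
There is $\sigma\in(0,\theta)$ such that $r^\mu f=\omega+O(r^{-\sigma})$ and $r^{\mu+1}g=\mu\omega+O(r^{-\sigma})$ as $r\to\infty$. In addition, on $(0,\infty)$,
\begin{equation}\label{coef}
f/C\le g^{p-1}/r\le Cf,\qquad |\Delta_pf|+g^q+rg\le Cf .
\end{equation}
\end{lemma}

\begin{proof}
Let $F:=r^\mu f$ and $G:=r^{\mu+1}g\in(0,\mu\omega)$. Then
$$
rF'=\mu F-G,\qquad r(G^{p-1})'=(\mu-N)G^{p-1}+\alpha F-\beta G-r^{-\theta}G^q .
$$
Hence $rF'$ is a uniformly continuous function of $\ln r\ge0$. As $F$ converges, $rF'\to0$ and $G\to\mu\omega$. Without the last term, the linearization of the system at $(\omega,\mu\omega)$ has determinant $-1/D<0$. Adding $r^{-\theta}$ as a third unknown, we get an orbit of an autonomous system which converges to a hyperbolic equilibrium. The convergence is therefore exponential in $\ln r$. The bounds \eqref{coef} follow from the behavior at $0$ and $\infty$ and from $\Delta_pf=g^q+\beta rg-\alpha f$.
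\end{proof}

We shall use
$$
\rho(r):=\big(f(0)/f(r)\big)^{1/\mu},\qquad \xi:=\ln\rho
$$
as radial coordinates. The function $\rho$ increases from $1$ to $\infty$ and is comparable to $1+r$.

\section{The basin of attraction}\label{sec3}

From now on $u$ is a solution with initial datum $u_0$.

\subsection{Two lower bounds}

The first bound requires nothing of $u_0$. As in \cite{BIL}, the gradient estimate is used to produce a tail of the right order.

\begin{lemma}\label{le.low}
We have $\liminf_{s\to\infty}\inf_{\real^N}v(s)/f\ge1$.
\end{lemma}

\begin{proof}
Choose $\tau>0$ with $u(\tau)\not\equiv0$, and a regular solution $z$ with compactly supported datum below $u(\tau)$. Then $z\le u(\tau+\cdot)$, and Theorem~A gives the claim on bounded sets of $y$. By \eqref{grad}, $z(1,x)\ge(1+|x|)^{-\mu}/C$. Hence, for small $t_0>0$ and $\kappa:=t_0^\beta<1$,
$$
u(\tau+1,x)\ge t_0^\nu f(|x|)=U_\kappa(t_0,x).
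$$
It follows that $u(\tau+1+t)\ge U_\kappa(t_0+t)$ for $t\ge0$. We conclude since $\kappa^\mu f(\kappa r)/f(r)\to1$ as $r\to\infty$.
\end{proof}

The second bound is in the spirit of the Aronson--Caffarelli inequality \cite{AC}. It says that distant mass, however concentrated, is felt before it is absorbed.

\begin{lemma}\label{le.pers}
For every $K>1$ there are $\e_K\in(0,1/2)$ and $C_K>0$ such that $u(t,x)\ge KS(t,x)$ whenever
$$
|x|\ge C_Kt^\beta\quad\text{and}\quad u_0\big(B_{\e_K|x|}(x)\big)\ge C_Kt^\nu|x|^{N-\mu}.
$$
\end{lemma}

\begin{proof}
It suffices to find $C_1=C_1(N,p,q)$ such that
\begin{equation}\label{pers}
R\ge C_1\ \text{ and }\ u_0(B_R)\ge C_1R^{N-\mu}\quad\Longrightarrow\quad u(1,0)\ge R^{-\mu}/C_1 .
\end{equation}
The lemma then follows by translation and scaling, with $R=\e_K|x|t^{-\beta}$ and $\e_K^{-\mu}\ge K\omega C_1$.

Let $M_0:=C_2R^{N-\mu}$, with $C_2$ to be chosen, and assume that $M_0\le1$ and $u_0(B_R)\ge2M_0$. For small $\tau>0$ there is a Lipschitz function $0\le z_0\le u(\tau)$ of mass $M_0$, supported in $B_{2R}$. Let $z$ be the corresponding regular solution. Since $N\eta<\alpha$, \eqref{grad} gives
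$$
z\le Ct^{-N\eta},\qquad|\nabla z|\le Ct^{-1/p}z^{2/p},\qquad 0<t\le1,
$$
with constants depending only on $N$, $p$, $q$. For a cut-off function $\vartheta$ we deduce $\int|\nabla z|^{p-1}|\nabla\vartheta|\le Ct^{-(p-1)/p}\|\nabla\vartheta\|_\mu$. This tends to zero when $\vartheta$ is dilated, because $\mu>N$. The weak formulation therefore yields
$$
\frac d{dt}\|z\|_1=-\int|\nabla z|^q\ge-Ct^{-(q+N\eta(2q-p))/p}\,\|z\|_1 .
$$
As $q+N\eta(2q-p)<q+\alpha(2q-p)=p$, we obtain $\|z(1)\|_1\ge M_0/C$. On the other hand, $\int_{|x|\ge5R}z(1)\le CR^{N-\mu}$ by \eqref{tail}. If $C_2$ is large, then $\int_{B_{5R}}z(1)\ge R^{N-\mu}$, so that $z^{-1/\mu}(1,x_1)\le CR$ for some $x_1\in B_{5R}$. By \eqref{grad}, $z^{-1/\mu}(1,0)\le CR$ as well. Since $u(1+\tau,0)\ge z(1,0)$, letting $\tau\to0$ proves \eqref{pers}.
\end{proof}

To pass from balls to tails we note that, for $b>N$ and $\e\in(0,1/2)$, a covering of dyadic annuli gives
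\begin{equation}\label{cover}
\limsup_{R\to\infty}R^{b-N}m(R)\le C(N,b,\e)\limsup_{|x|\to\infty}|x|^{b-N}u_0\big(B_{\e|x|}(x)\big).
\end{equation}

\subsection{Uniform convergence}

\begin{proof}[Proof of Theorem~\ref{th1}]
Clearly (ii) implies (iii).

\step{Step 1. Necessity of the tail condition.} Assume (iii), take $K=2$ in Lemma~\ref{le.pers}, and fix $Y\ge C_K$. If $|x|$ is large and $t=(|x|/Y)^{1/\beta}$, then $u(t,x)<2U(t,x)\le2S(t,x)$. Hence
$$
u_0\big(B_{\e_K|x|}(x)\big)\le C_Kt^\nu|x|^{N-\mu}=C_KY^{a-\mu}|x|^{N-a}.
$$
We apply \eqref{cover} and let $Y\to\infty$ to obtain (i).

\step{Step 2. An upper bound.} Assume (i). By \eqref{tail}, there is a bounded function $\e(s)\geq0$ tending to zero such that $v\le C|y|^{-\mu}+\e(s)$ for $s\ge0$ and $|y|\ge1$. In particular $v\le K$ on the parabolic boundary of $[0,\infty)\times B_1$ for some $K$. Since $q>p-1$ and $(a+1)q=(a+1)(p-1)+1$, the function $K|x|^{-a}$ is a stationary supersolution to \eqref{eq} in $\{x\ne0\}$ once $K$ is large. In self-similar variables it reads $K|y|^{-a}$, so $v\le K|y|^{-a}$ in $[0,\infty)\times B_1$.

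Choose $r_1<1$ with $Kr_1^{-a}<\omega r_1^{-\mu}$, and then $\kappa>1$ with $\kappa^\mu f(\kappa r_1)\ge Kr_1^{-a}$. Comparison with $U_\kappa$ gives $v\le\kappa^\mu f(\kappa|y|)$ in $[0,\infty)\times B_{r_1}$. Altogether, for some $K'$,
$$
v(s)\le K'f+\e(s)\quad\text{in }\real^N,\qquad s\ge0 .
$$

\step{Step 3. Convergence.} Let $z$ be the regular solution with datum $K'f$. Since $z+\e(s)$ solves \eqref{eq} for each fixed $s$, scaling and comparison give
$$
v(s+\ln T,y)\le T^\alpha z(T-1,T^\beta y)+T^\alpha\e(s),\qquad T>1 .
$$
We let $s\to\infty$, and then $T\to\infty$ using Theorem~A for $z$. This gives $\limsup_{s\to\infty}\sup(v(s)-f)\le0$, and Lemma~\ref{le.low} shows that $v(s)\to f$ uniformly. Finally, $\limsup_{s\to\infty}\int_{|y|\ge Y}v(s)\le CY^{N-\mu}$ by \eqref{tail}, so the convergence also holds in $L^1(\real^N)$.
\end{proof}

\subsection{Convergence in relative error}

\begin{lemma}\label{le.rel}
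Assume that $m(R)=O(R^{N-b})$ with $b\in(a,\mu]$. For every $\delta\in(0,1)$ there is $s_\delta$ such that $|v-f|\le\delta f$ whenever $s\ge s_\delta$ and $\rho\le e^{c_b(s-s_\delta)}$. If $b=\mu$, there is no restriction on $\rho$.
\end{lemma}

\begin{proof}
By \eqref{tail}, $u\le C_0S$ in ${\cal O}:=\{|x|^{\mu-b}\le t^\nu\}$ for some $C_0$. Given $d>1$ and $(t_0,x_0)$ with $x_0\neq0$, we consider on the set $\Pi:=\{e^{-d}\le t/t_0\le1,\ e^{-d}\le|x|/|x_0|\le e^d\}$ the function
$$
W:=1+\frac\delta2+\frac{C_0}{d^2}\Big(\ln^2\frac t{t_0}+\ln^2\frac{|x|}{|x_0|}\Big)\in\Big[1+\frac\delta2,\,2+2C_0\Big].
$$
The quantities $t\partial_tW$, $r\partial_rW$ and $(r\partial_r)^2W$ are $O(1/d)$, whence
$$
\partial_t(WS)-\Delta_p(WS)=\frac{\nu S}t\big(W-W^{p-1}+O(1/d)\big).
$$
This is positive if $d=d(\delta,C_0)$ is large. Also $W\ge C_0$ on the parabolic boundary of $\Pi$. Hence $u(t_0,x_0)\le(1+\delta/2)S(t_0,x_0)$ as soon as $\Pi\subset{\cal O}$. In self-similar variables this condition reads $|y|\le e^{c_bs}/C(d)$ if $b<\mu$, and $s\ge d$ if $b=\mu$. Since $S/U\to1$ as $|y|\to\infty$, the upper bound follows for large $|y|$. For bounded $y$ it follows from Theorem~\ref{th1}. The lower bound is Lemma~\ref{le.low}.
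\end{proof}

\section{Linearization at the very singular solution}\label{sec4}

\subsection{The linearized operator}

For a radial function $\psi$ we set
$$
\chi:=\psi'/f',\qquad [\psi]:=|\psi|/f+|\chi|+r|\chi'| .
$$
Thus $[\psi]$ is a function of $r>0$. On radial functions, the linearization of ${\cal N}$ at $f$ is
\begin{equation}\label{L}
\begin{split}
L\psi&:=\frac{p-1}{w}\big(wg^{p-2}\psi'\big)'+\alpha\psi\\
&\phantom{:}=-(p-1)g^{p-1}\chi'+\big\{(p-1)\Delta_pf-qg^q-\beta rg\big\}\chi+\alpha\psi,
\end{split}
\end{equation}
where
$$
w(r):=r^{N-1}\exp\Big(\frac1{p-1}\int_0^r\big(qg(\varrho)^{q-p+1}+\beta\varrho\,g(\varrho)^{2-p}\big)\,d\varrho\Big).
$$

\begin{lemma}\label{le.lin}
\begin{itemize}
\item[(a)] Wherever $[\psi]\le1/2$, we have $|{\cal N}(f+\psi)-L\psi|\le Cf[\psi]^2$.
\item[(b)] If $\psi=f\,\Theta(\xi)$, then $[\psi]\le C(|\Theta|+|\Theta'|+|\Theta''|)$ and
\begin{equation}\label{symbol}
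L\psi=f\,\big(-\Lambda(\partial_\xi)\Theta+{\cal R}\big),
\end{equation}
where ${\cal R}$ is a linear combination of $\Theta$, $\Theta'$, $\Theta''$ with coefficients bounded by $C\rho^{-\sigma}$. In particular, $L(f\rho^k)=-(\Lambda(k)+O(\rho^{-\sigma}))f\rho^k$ for $k\in\real$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Taylor's formula, \eqref{coef}, and the identities
$$
\Delta_p(f+\psi)=(1+\chi)^{p-1}\Delta_pf-(p-1)(1+\chi)^{p-2}g^{p-1}\chi',\qquad|\nabla(f+\psi)|^q=(1+\chi)^qg^q .
$$
In (b) we have $\chi=\Theta-\Theta'/\mu$ and $\chi'=(\Theta'-\Theta''/\mu)g/(\mu f)$. By Lemma~\ref{le.prof}, $(p-1)g^p/(\mu f^2)=D\mu+O(\rho^{-\sigma})$. The term in braces in \eqref{L}, divided by $f$, equals
$$
-p\beta-(p-1)\alpha+O(\rho^{-\sigma})=-(1+\alpha)+O(\rho^{-\sigma}).
$$
Inserting these in \eqref{L} gives \eqref{symbol}.
\end{proof}

Given $\lambda\in\real$, $F\in C([0,\infty))$ and the value $\psi(0)$, the Volterra equation
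$$
(p-1)wg^{p-2}\psi'=\int_0^rw\,\big(F-(\alpha+\lambda)\psi\big)
$$
has a unique solution on $[0,\infty)$, depending continuously on $\lambda$. It is the solution to $(L+\lambda)\psi=F$ for which $\chi$ is bounded near $0$, and we call it \emph{admissible}. By \eqref{L} and \eqref{coef}, $[\psi]$ is then bounded near $0$. Let $\phi_\lambda$ be the admissible solution to $(L+\lambda)\phi_\lambda=0$ with $\phi_\lambda(0)=1$, and define
$$
\lambda_0:=\inf\{\lambda>-\alpha:\ \phi_\lambda\text{ has a zero}\},\qquad\phi:=\phi_{\lambda_0}.
$$

\begin{lemma}\label{le.eigen}
We have $0<\lambda_0<1$. After decreasing $\sigma$ if necessary, $0<\phi\le Cf\rho^{-\sigma}$ and $[\phi]\le C$.
\end{lemma}

\begin{proof}
Zeros of $\phi_\lambda$ are simple, so the set defining $\lambda_0$ is open. Differentiating \eqref{eq} for $U$ with respect to time shows that $\phi_1=(\alpha f+\beta rf')/(\alpha f(0))$. This function is negative for large $r$ because $\alpha<\beta\mu$. Since $\phi_{-\alpha}\equiv1$, we conclude that $\lambda_0<1$ and $\phi>0$.

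There are $\lambda_n\downarrow\lambda_0$ such that $\phi_{\lambda_n}$ has a first zero $r_n$, and necessarily $r_n\to\infty$. Decrease $\sigma$ so that $\Lambda(-\sigma)>\lambda_0$. By Lemma~\ref{le.lin}~(b), there is $R$ such that $Lf<0$ and $(L+\lambda_n)(f\rho^{-\sigma})<0$ on $[R,\infty)$ for large $n$. Then $\phi_{\lambda_n}/(f\rho^{-\sigma})$ has no local maximum in $(R,r_n)$, and is bounded there by its value at $R$. Letting $n\to\infty$ gives $\phi\le Cf\rho^{-\sigma}$. By \eqref{symbol}, for large $\xi$ the bounded function $\phi/f$ solves a uniformly non-degenerate second order linear equation in $\xi$ with bounded coefficients. Its first two derivatives are thus bounded, and $[\phi]\le C$.

To prove that $\lambda_0>0$ we use, as in \cite{IL2}, the generator $Z:=\mu f+rf'$ of the family $U_\kappa$. It is positive by \eqref{prof}, and differentiating \eqref{Ukappa} at $\kappa=1$ gives $LZ=-\theta g^q<0$. If $\lambda_0\le0$, then
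$$
(p-1)\big(wg^{p-2}Z^2(\phi/Z)'\big)'=w\,(ZL\phi-\phi LZ)>0 .
$$
The differentiated quantity vanishes at $r=0$, so $\phi/Z$ is increasing. The function $\psi:=\phi-(\phi/Z)(R)\,Z$ then vanishes at $R$ and satisfies $0<\psi\le\phi$ and $L\psi>0$ on $(R,\infty)$. Thus $\psi/f$ attains a positive maximum in $(R,\infty)$. At that point $L\psi\le(\psi/f)Lf<0$, a contradiction.
\end{proof}

\subsection{Barriers}

A function $\Psi(s,r)$ of class $C^1$, and $C^2$ in $r>0$, is called a \emph{barrier} on a set if there is $C$ such that
\begin{equation}\label{barrier}
[\Psi]\le C\quad\text{and}\quad f[\Psi]^2\le C\,(\partial_s-L)\Psi
\end{equation}
at all points of this set with $r>0$. Sums and positive multiples of barriers are barriers. By Lemma~\ref{le.lin}~(a) and Section~\ref{sec2vs}, \emph{if $\Psi$ is a barrier, then $f+\delta\Psi$ is a supersolution and $f-\delta\Psi$ is a subsolution to \eqref{eqv} for all small $\delta>0$}. How small $\delta$ must be depends only on the constant in \eqref{barrier}. We put
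$$
A_\lambda(s):=\int_0^se^{-\lambda_0(s-\tau)-\lambda\tau}\,d\tau,\qquad\text{so that}\qquad(\partial_s-L)(A_\lambda\phi)=e^{-\lambda s}\phi .
$$

\begin{lemma}\label{le.b1}
Let $\lambda_0<\lambda_1<\min\{1,2\lambda_0\}$. There are $K_0>0$ and a function $\Psi_0$ with
\begin{equation}\label{Psi0}
\Psi_0(0)=f,\qquad e^{-\lambda_1s}f\le\Psi_0(s)\le e^{-\lambda_1s}f+K_0e^{-\lambda_0s}\phi,
\end{equation}
such that $\Psi_0+\ell e^{-\lambda_0s}\phi$ is a barrier on $\{s\ge0\}$ for every $\ell\in\real$.
\end{lemma}

\begin{proof}
Let $\Psi_0:=e^{-\lambda_1s}f+KA_{\lambda_1}\phi$. If $K$ is large, then
$$
(\partial_s-L)\big(\Psi_0+\ell e^{-\lambda_0s}\phi\big)=e^{-\lambda_1s}\big((1-\lambda_1+O(\rho^{-\sigma}))f+K\phi\big)\ge\frac{1-\lambda_1}2\,e^{-\lambda_1s}f ,
$$
while $[\Psi_0+\ell e^{-\lambda_0s}\phi]^2\le Ce^{-2\lambda_0s}$. We take $K_0:=K/(\lambda_1-\lambda_0)$.
\end{proof}

\begin{lemma}\label{le.b2}
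Let $b\in(a,\mu)$ satisfy $\lambda:=\lambda(b)<\min\{1,2\lambda_0\}$. Write $c:=c_b$, $k:=k_b$, $\zeta:=\rho e^{-cs}$, and fix $j\in(k,2k)$ with $cj<2\lambda_0$. Suppose that $[\psi]\le C\rho^k$ and $(L+\lambda)\psi\le\gamma\phi$ for some $\gamma\in\real$. If $K$ is large, then
\begin{equation}\label{Psi}
\Psi:=e^{-\lambda s}\psi+(\gamma A_\lambda+KA_{cj})\phi-f\zeta^j
\end{equation}
is a barrier on $\{s\ge0,\ \zeta\le\zeta_0\}$ for every $\zeta_0\ge1$.
\end{lemma}

\begin{proof}
Since $j>k$, we have $cj>\Lambda(j)$. Hence, for large $K$,
$$
(\partial_s-L)\Psi\ge\big(cj-\Lambda(j)-C\rho^{-\sigma}\big)f\zeta^j+Ke^{-cjs}\phi\ge f\zeta^j/C .
$$
Next, $A_{cj}\le A_\lambda\le se^{-\min\{\lambda,\lambda_0\}s}\le Ce^{-cjs/2}\le C\zeta^{j/2}$. As $e^{-\lambda s}\rho^k=\zeta^k$, we get $[\Psi]\le C(\zeta^k+A_\lambda)\le C\zeta^{j/2}$ for $\zeta\le\zeta_0$.
\end{proof}

\section{Convergence rates}\label{sec5}

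By Lemmas~\ref{le.low} and~\ref{le.b1} and comparison, every solution has the following property: for each small $\delta>0$ there is $s_1$ such that
\begin{equation}\label{lowrate}
v(s)\ge f-\delta\Psi_0(s-s_1)\quad\text{in }\real^N,\qquad s\ge s_1 .
\end{equation}
We keep the notation $c$, $k$, $\lambda$, $\zeta$, $j$ of Lemma~\ref{le.b2}. Observe that $A_\lambda(s)$ is comparable to $e_b(e^s)$ for $s\ge1$.

\begin{proof}[Proof of Theorem~\ref{th3}~(a)]
If $b>b_*$, we first decrease $b$ so that $\lambda_0<\lambda<\min\{1,2\lambda_0\}$. Thus Lemma~\ref{le.b2} applies in all cases. Let $k':=\max\{k-\sigma,0\}$. By concavity, $\Lambda(k')>\lambda$. The function $\psi:=f(2\rho^k+K'\rho^{k'})$ satisfies
$$
(L+\lambda)\psi\le f\rho^{k'}\big(C-K'(\Lambda(k')-\lambda)+CK'\rho^{-\sigma}\big).
$$
For large $K'$ the right-hand side is negative outside a bounded set, so $(L+\lambda)\psi\le\gamma\phi$ for some $\gamma>0$.

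The corresponding barrier \eqref{Psi} satisfies $\Psi\ge f$ on $\{\zeta=1\}$. This is the whole parabolic boundary of $\{s\ge0,\ \zeta\le1\}$, since that set reduces to the origin at $s=0$. Fix a small $\delta$ and let $s_\delta$ be given by Lemma~\ref{le.rel}. Comparing $v(s_\delta+\cdot)$ with $f\pm\delta\Psi$, we obtain
\begin{equation}\label{inner}
|v-f|\le CA_\lambda(s)\phi+Ce^{-\lambda s}f\rho^k\qquad\text{for }\rho\le e^{c(s-s_\delta)} .
\end{equation}
Since $\Lambda(\mu-N)=N\beta-\alpha<0$, we have $k<\mu-N$. Thus $f\rho^k$ belongs to $L^1(\real^N)\cap L^\infty(\real^N)$, and so does $\phi$.

For large $s$, the remaining region lies in $\{|y|\ge Y\}$ with $Y=e^{cs}/C$, and
$$
M(s,Y)\le Ce^{-\beta(b-a)s}Y^{N-b}\le CY^{N-\mu}.
$$
Hence \eqref{tail} gives
\begin{equation}\label{outer}
\sup_{|y|\ge Y}(v+f)+\int_{|y|\ge Y}(v+f)\,dy\le Ce^{-c(\mu-N)s}\le Ce^{-\lambda s}.
\end{equation}
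Together, \eqref{inner} and \eqref{outer} prove (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}~(b)]
Here $\lambda\le\lambda_0$. The lower bound on $u_0$ and Lemma~\ref{le.pers} show that $u\ge2U$ for large $t$ and $|x|^{\mu-b}\ge Ct^\nu$. So there is $\zeta_0\ge1$ such that $v\ge2f$ on $\{\zeta=\zeta_0\}$ for large $s$.

Let $\psi$ be the admissible solution to $(L+\lambda)\psi=-\phi$ with $\psi(0)=0$. By \eqref{symbol}, $\Theta:=\psi/f$ solves $(\lambda-\Lambda(\partial_\xi))\Theta+{\cal R}=-\phi/f$. The roots of $\Lambda=\lambda$ are $k$ and a negative number, the right-hand side is bounded, and the coefficients of ${\cal R}$ are $O(e^{-\sigma\xi})$. Variation of constants and Gronwall's lemma give $[\psi]\le C\rho^k$.

Let $\Psi$ be the barrier \eqref{Psi} with this $\psi$ and $\gamma=-1$, and let $C_0$ be such that $|\Psi|\le C_0f$ for $\zeta\le\zeta_0$. For some $\delta\in(0,1/C_0)$ which does not depend on $s_1\ge0$, the function
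$$
f-\delta\big(\Psi(s)+(C_0+1)\Psi_0(s-s_1)\big)
$$
is a subsolution in $\{s\ge s_1,\ \zeta\le\zeta_0\}$. It is at most $2f$ everywhere, and at most $(1-\delta)f$ at $s=s_1$. By Lemma~\ref{le.low} and comparison, it lies below $v$ if $s_1$ is large. At $y=0$ this gives
$$
v(s,0)-f(0)\ge\delta\big(A_\lambda(s)-KA_{cj}(s)-Ce^{-\lambda_0s}\big).
$$
Since $\lambda\le\lambda_0$ and $cj>\lambda$, the last two terms are $o(A_\lambda(s))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}~(c)]
Here $\lambda=\lambda(b)<\lambda_0$. We assume that $m(R)$ is not $O(R^{N-b})$, and prove that $\limsup_{t\to\infty}t^{\lambda'}E(t)>0$ for every $\lambda'\in(\lambda,\lambda_0)$. Let $\vartheta(X):=(1-X^2)^2$ and fix $d$ so large that
\begin{equation}\label{width}
(\lambda'-\lambda)\vartheta+Dd^{-2}\vartheta''>0\quad\text{on }[-1,1].
\end{equation}

\step{Step 1. An excess on a distant annulus.} Let $\e:=\e_K/4$, with $K=2$ in Lemma~\ref{le.pers}. By \eqref{cover}, there are points $x_n$ with $R_n:=|x_n|\to\infty$ and $R_n^{b-N}u_0(B_{\e R_n}(x_n))\to\infty$. Define $t_n$ by $t_n^\nu=R_n^{\mu-b}$, so that $R_nt_n^{-\beta}=t_n^c$, and let $z_n(t,x):=t_n^{-\nu}R_n^\mu u(t_nt,R_nx)$. Then
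$$
\partial_tz_n-\Delta_pz_n+t_n^{-c\theta}|\nabla z_n|^q=0 .
$$
By Lemma~\ref{le.pers}, $z_n(1)\ge2S(1)$ on $B_\e(x_n/R_n)$ for large $n$. By Lemma~\ref{le.low}, $z_n\ge S-o(1)$ locally uniformly in $[1,2]\times(\real^N\setminus\{0\})$.

Fix $R>2$ and let ${\cal A}:=\{1/R\le|x|\le R\}$. If $N=1$, here and in Step~2 we keep only the half-line containing $x_n$. Each point of ${\cal A}$ can be reached from $x_n/R_n$ by a smooth path $\pi:[1,2]\to{\cal A}$ of speed at most $C(R)$. Let $r_0:=\min\{\e,1/(2R)\}$, $P:=r_0^2-|x-\pi(t)|^2$, and $\Phi:=e^{-K't}P^2$. In the tube $\{P\ge0\}$, the linearization ${\cal L}$ of $\partial_t-\Delta_p$ at $S$ is uniformly parabolic with bounded coefficients. Therefore, for large $K'$,
$$
e^{K't}{\cal L}\Phi\le-K'P^2+CP-(r_0^2-P)/C\le-r_0^2/(2C).
$$
For a small fixed $\delta'>0$ and all large $n$, the function $S+\delta'\Phi$ is then a subsolution to the equation for $z_n$. Comparison gives $z_n\ge S+\delta'\Phi-o(1)$ in the tube, uniformly with respect to the path. Hence $z_n(2)\ge(1+\delta_1)S(2)$ on ${\cal A}$, for some $\delta_1>0$ and large $n$. Put $\tau_n:=\ln(2t_n)$. If $R$ is large in terms of $d$, we conclude that
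\begin{equation}\label{excess}
v(\tau_n)\ge(1+\delta_1)f\qquad\text{for }|\xi-c\tau_n|\le d .
\end{equation}

\step{Step 2. The excess travels inwards.} Let $V:=-\Lambda'(k)$, which is positive by concavity. For $s\ge\tau_n$, set
$$
X:=\frac{\xi-c\tau_n+V(s-\tau_n)}d,\qquad I:=e^{-\lambda'(s-\tau_n)+k(\xi-c\tau_n)},\qquad\Theta:=I\,\vartheta(X).
$$
On $\{|X|\le1\}$ we have $I\le e^{kd}$, $[f\Theta]\le CI$ and, by \eqref{width},
$$
\partial_s\Theta+\Lambda(\partial_\xi)\Theta=-I\big((\lambda'-\lambda)\vartheta+Dd^{-2}\vartheta''\big)\le-I/C .
$$
By \eqref{symbol}, there is $\xi_0$ such that $-f\Theta$ is a barrier on $\{s\ge\tau_n,\ |X|\le1,\ \xi\ge\xi_0\}$, with constants independent of $n$. Define $\tau_n'$ by $c\tau_n-V(\tau_n'-\tau_n)=\xi_0+d$. Take $\delta\le\delta_1e^{-kd}$ small and $s_1$ as in \eqref{lowrate}. For large $n$, \eqref{lowrate}, \eqref{excess} and comparison give
$$
v\ge f-\delta\Psi_0(s-s_1)+\delta f\Theta\qquad\text{in }\{\tau_n\le s\le\tau_n',\ |X|\le1\}.
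$$
At $s=\tau_n'$ and $\xi=\xi_0+d$ we have $X=0$ and $\Theta\ge e^{-\lambda'(\tau'_n-\tau_n)-\lambda\tau_n}\ge e^{-\lambda'\tau_n'}$. Consequently $\|v(\tau_n')-f\|_\infty\ge e^{-\lambda'\tau_n'}/C-Ce^{-\lambda_0\tau_n'}$, as required.
\end{proof}

\section{The second term of the expansion}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{th3}~(d)]
As before, we may assume that $\lambda_0<\lambda<\min\{1,2\lambda_0\}$. Let $h:=e^{\lambda_0s}(v-f)$. Choose $c_1\in(0,c)$ with $c_1k<\lambda-\lambda_0$ and put $\Omega(s):=\{\rho\le e^{c_1s}\}$. If $\lambda_1$ in Lemma~\ref{le.b1} is close enough to $\lambda_0$, then \eqref{inner} and Lemma~\ref{le.eigen} give, as $s\to\infty$,
\begin{equation}\label{hbound}
|h|\le C\phi+o(1)f\ \text{ in }\Omega(s),\qquad |h|+\phi=o\big(e^{-(\lambda_1-\lambda_0)s}\big)f\ \text{ on }\partial\Omega(s).
\end{equation}
Let $\ell^+$ be the smallest and $\ell^-$ the largest real number such that
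\begin{equation}\label{ell}
\ell^-\phi-o(1)f\le h(s)\le\ell^+\phi+o(1)f
\end{equation}
locally uniformly as $s\to\infty$. These numbers exist by \eqref{hbound}. Since $\phi/f\to0$ at infinity, \eqref{ell} even holds uniformly in $\Omega(s)$. By \eqref{inner} and \eqref{outer}, it suffices to prove that $\ell^-=\ell^+$. Assume for contradiction that $\ell^-<\ell^+$.

\step{Step 1. The bounds \eqref{ell} cannot be improved along a sequence.} We claim that there is no sequence $\tau_n\to\infty$ such that
\begin{equation}\label{strict}
\limsup_{n\to\infty}\ \max_{B_R}\big(h(\tau_n)-\ell^+\phi\big)<0\quad\text{for every }R>0 .
\end{equation}
Otherwise, choose $R$ such that $4K_0\phi\le f$ outside $B_R$. We use \eqref{strict} in $B_R$ and \eqref{ell} outside. For small $\e>0$ and $\ell':=\ell^+-2K_0\e$, this gives $h(\tau_n)\le\ell'\phi+\e f$ in $\Omega(\tau_n)$ for large $n$. By Lemma~\ref{le.b1}, for large $n$ the function
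$$
f+e^{-\lambda_0\tau_n}\big(\e\Psi_0(s-\tau_n)+\ell'e^{-\lambda_0(s-\tau_n)}\phi\big)
$$
is a supersolution for $s\ge\tau_n$. By \eqref{Psi0} and \eqref{hbound}, it lies above $v$ on the parabolic boundary of $\{s\ge\tau_n,\ y\in\Omega(s)\}$. Fixing such an $n$, we deduce that
$$
h(s)\le(\ell^+-K_0\e)\phi+\e e^{-(\lambda_1-\lambda_0)(s-\tau_n)}f\quad\text{in }\Omega(s),\qquad s\ge\tau_n .
$$
This contradicts the definition of $\ell^+$. Subsolutions give the symmetric statement for $\ell^-$.

\step{Step 2. Passage to the linearized equation.} By Lemma~\ref{le.tail}, \eqref{grad} and the boundedness of $v$, for large $s$ the function $v$ is a weak solution to \eqref{eqv} with $|\nabla v|\le C$. Hence $h$ is a weak solution to
$$
\partial_sh={\rm div}({\bf A}\nabla h)-{\bf B}\cdot\nabla h+\beta y\cdot\nabla h+(\alpha+\lambda_0)h .
$$
Here ${\bf A}$ and ${\bf B}$ are the averages of the derivatives of $P\mapsto|P|^{p-2}P$ and $P\mapsto|P|^q$ over the segment from $\nabla f$ to $\nabla v$. Let $J:=|\nabla f|+|\nabla v|$, so that $g\le J\le C$. Since $p-2>-1$ and $q-1>-1$, the eigenvalues of the symmetric matrix ${\bf A}$ are comparable to $J^{p-2}$, and $|{\bf B}|\le CJ^{q-1}$. As in \cite[Section~3]{IL3}, the condition $2q>p$ allows us to absorb the gradient term, because
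$$
|{\bf B}|\,|\nabla h|\,|h|\le\e J^{p-2}|\nabla h|^2+C(\e)J^{2q-p}h^2 .
$$
We test the equation with $h\vartheta^2$, where $\vartheta$ is a cut-off function equal to $1$ on $B_R$. The matrix ${\bf A}$ is bounded on the support of $\nabla\vartheta$, and $h$ is locally bounded by \eqref{hbound}. Therefore, for large $s$,
\begin{equation}\label{energy}
\int_s^{s+1}\!\!\int_{B_R}|\nabla h|^2\le C(R).
\end{equation}

On compact subsets of $\{y\ne0\}$ the equation is uniformly parabolic with bounded coefficients, so the De Giorgi--Nash estimates \cite[Chapter~III]{LSU} apply. Along some sequence $s_n\to\infty$, the functions $h(s_n+\cdot)$ thus converge to a limit $H$, locally uniformly in $\real\times(\real^N\setminus\{0\})$ and weakly in $L^2_{\rm loc}(\real;W^{1,2}_{\rm loc}(\real^N))$. By \eqref{energy}, $\nabla v(s_n+\cdot)\to\nabla f$ in $L^2_{\rm loc}$. Away from $y=0$, the coefficients then converge boundedly and in measure to their values at $\nabla v=\nabla f$. So $H$ solves in $\{y\neq0\}$ a linear parabolic equation with smooth coefficients, of which $\phi$ is a stationary solution. Moreover $\ell^-\phi\le H\le\ell^+\phi$.

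At least one of these two inequalities is strict throughout $\{s\ge0,\ y\ne0\}$. If not, the strong maximum principle shows that, for $s<0$, $H=\ell^+\phi$ on one component of $\real^N\setminus\{0\}$ and $H=\ell^-\phi$ on another. Then $N=1$ and $H(s)$ jumps at the origin, which is impossible for a function in $W^{1,2}_{\rm loc}(\real)$. The two cases being symmetric, we assume that
\begin{equation}\label{Hstrict}
H<\ell^+\phi\quad\text{in }\{s\ge0,\ y\ne0\}.
\end{equation}

\step{Step 3. Behavior near the origin.} Recall that $L\phi_1=-\phi_1$ and $\phi_1(0)=\phi(0)$. Choose $r_0>0$ such that $\phi/2\le\phi_1\le2\phi$ on $[0,r_0]$, and $T$ such that $e^{(\lambda_1-\lambda_0)T}=16$. By \eqref{Hstrict}, there is $\e>0$ such that $H<(\ell^+-\e)\phi$ on $[0,T]\times\partial B_{r_0}$. Since $\lambda_1<1$, the function
$$
\Psi:=(\ell^+-\e)e^{-\lambda_0s}\phi+4\e e^{-\lambda_1s}\phi_1
$$
is a barrier on $[0,T]\times B_{r_0}$, and $\Psi(0)\ge(\ell^++\e)\phi$. For large $n$ we may therefore compare $v(s_n+\cdot)$ with $f+e^{-\lambda_0s_n}\Psi$ in this cylinder. We find $h(s_n+T)\le(\ell^+-\e/2)\phi$ in $B_{r_0}$. Together with \eqref{Hstrict}, this shows that $\tau_n:=s_n+T$ satisfies \eqref{strict}, contradicting Step~1.
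\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Clearly (iv) implies (iii), and (iii) implies (ii). If (ii) holds, then $u(t)<KS(t)$ for some $t>0$ and $K>1$. By Lemma~\ref{le.pers}, $u_0(B_{\e_K|x|}(x))\le C_Kt^\nu|x|^{N-\mu}$ for large $|x|$, and (i) follows from \eqref{cover}.

Assume (i). For small $\delta$, Lemmas~\ref{le.rel} and~\ref{le.b1} and comparison give $|v(s)-f|\le\delta\Psi_0(s-s_\delta)$ in $\real^N$ for $s\ge s_\delta$. Hence $|h|\le C\phi+o(1)f$ uniformly in $\real^N$. By Theorem~\ref{th3}~(d), $h(s)\to\ell\phi$ uniformly. Since $\phi/f\to0$ at infinity, we obtain $\|(h(s)-\ell\phi)/f\|_\infty\to0$, which is (iv).

Finally, let $u$ be the regular solution with a smooth compactly supported datum $u_0\le f/2$. For small $\delta$, the supersolution $f+\delta(\Psi_0-2K_0e^{-\lambda_0s}\phi)$ lies above $u_0$ at $s=0$. Comparing it with $u(t-1)$, written in self-similar variables, and using \eqref{Psi0}, we get
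$$
t^\alpha u(t-1,0)\le f(0)-\delta K_0t^{-\lambda_0}+o(t^{-\lambda_0}).
$$
As $\lambda_0<1$, the shift in time is negligible, and $\ell\le-\delta K_0<0$.
\end{proof}

\end{document}
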